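\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\HH}{\mathbf H}
\newcommand{\RP}{\mathbf RP}
\newcommand{\be}{\overline\eta}
\newcommand{\tD}{\widetilde D}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Pin}{Pin}
\DeclareMathOperator{\Spin}{Spin}
\newcommand{\sub}[1]{\bigskip\noindent{\it #1}\par\nopagebreak\smallskip}

\begin{document}

\title[A bordism proof of the mod 2 index theorem]{A bordism proof of the mod 2 index theorem for pin$^-$ manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

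\begin{abstract}
We give a short proof of Zhang's theorem that the reduced $\eta$ invariant of a twisted Dirac operator on a closed pin$^-$ manifold of dimension $8k+2$ agrees, modulo 2, with an index defined in $KO$-theory. The analytic localization in the original proof is replaced by an explicit bordism and an exact cancellation of eigenvalues on a sphere bundle.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Let $E$ be a real vector bundle over a closed pin$^-$ manifold $B$ of dimension $8k+2$. Taken modulo 2, the reduced $\eta$ invariant of the twisted Dirac operator $\tD_{B,E}$ is a topological invariant $\ind^a(E)$. Zhang \cite[Theorem 4.3]{Z1} identified it with a number $\ind^t(E)$ obtained by pushing $E$ forward to $KO(\RP^{8k+2})$. For orientable $B$ this is the mod 2 index theorem of Atiyah and Singer \cite{AS5}. Our aim is a short and complete proof of Zhang's theorem.

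The difficult step is a Riemann-Roch formula $\ind^a(E)=\ind^a(i_!E)$ for embeddings $i:Y\hookrightarrow X$. In \cite{Z1} it is deduced from six heat kernel and spectral estimates. These are adapted from Bismut-Zhang \cite{BZ} and rest on local index theory and on the localization techniques of Bismut-Lebeau \cite{BL}. Freed and Hopkins \cite{FH}, who use the pin$^+$ version of the theorem, cite this as the only proof known to them; see also the survey \cite{F}. For the related mod $\Z$ formula on odd dimensional spin manifolds, Zhang \cite{Z2} and Feng-Xu-Zhang \cite{FXZ} avoid \cite{BL} by means of the mod $k$ index theorem of Freed-Melrose \cite{FM} and a study of Chern-Simons currents.

The proof below has no estimates and no limits. Remove a tubular neighborhood of $Y\times\{0\}$ from $X\times[-2,2]$. What is left is bounded by two copies of $X$ and a sphere bundle $Z$ over $Y$. It carries a natural vector bundle whose restrictions to the copies of $X$ have difference $i_!E$. So the Atiyah-Patodi-Singer theorem expresses $\ind^a(i_!E)$ as a reduced $\eta$ invariant on $Z$. Only the symbol of the operator on $Z$ is prescribed, and we choose an operator whose spectrum is that of $\tD_{Y,E}$ together with pairs $\pm\lambda$.

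The Atiyah-Patodi-Singer theorem, which is needed already to define $\ind^a$, is the only index theorem we use. Bott periodicity and Adams' computation of $KO(\RP^{8k+2})$ enter through the definition of $\ind^t$. We take the definitions from \cite{Z1}, and none of its results.

The ingredients have well known sources. Bordism and passage to a sphere bundle are two of the relations of Baum and Douglas \cite{BD}. The closest model for our argument is the proof by Baum and van Erp \cite{BvE} of the index theorem for spin$^c$ Dirac operators, which uses a similar bordism and the harmonic forms on a sphere. The product operator on $Z$ goes back to \cite{AS1}, and Higson and Roe \cite{HR} use such products for relative $\eta$ invariants in odd dimensions. The vanishing of local terms for reasons of parity, and the computation of $\eta$ invariants of projective spaces, are due to Gilkey \cite{G1}; see also Stolz \cite{St}. Our contribution is to combine these ideas into a proof of Zhang's theorem. We do so at the level of symbols, so that the bordism needs neither a pin$^-$ structure nor a Levi-Civita connection.

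Section 1 collects the Clifford algebra. Sections 2 and 3 define the two indices. Section 4 derives their equality from the Riemann-Roch formula, and Section 5 proves that formula.

\section{Algebraic preliminaries}

We fix the pinor module in a) and the real spinor module in b), and multiply them in c). For the structure of Clifford algebras see \cite{ABS} or \cite[Chapter I]{LM}.

A \emph{quaternionic} space or bundle is a complex Hermitian one with an antiunitary map $\mathbf j$ such that $\mathbf j^2=-1$. A complex linear map commuting with $\mathbf j$ is called $\HH$-linear. Dimensions of quaternionic spaces are counted over $\mathbf C$, so they are even. Throughout the paper,
\[
n=8k+2,\qquad r=8l>0.
\]

\sub{a). The pinor module in dimension $8k+2$}

Let $c(\R^n)$ be the Clifford algebra with $u^2=-|u|^2$. The group $\Pin^-(n)$ generated by the unit vectors acts on $\R^n$ by $g\cdot u=\pm gug^{-1}$, the sign being the parity of $g$.

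Let $e_0,\dots,e_n$ be the standard basis of $\R\oplus\R^n$. Up to isomorphism, $c(\R\oplus\R^n)$ has one irreducible module $\Delta_n$ on which $e_0e_1\cdots e_n$ acts as $1$. It is quaternionic of dimension $2^{4k+1}$, and vectors act by skew-adjoint $\HH$-linear maps $c(\cdot)$. We regard $\Delta_n$ as a $\Pin^-(n)$ module and put
\begin{equation}\label{1.1}
b(u)=c(e_0)c(u),\qquad u\in\R^n.
\end{equation}
Then $b(u)$ is skew-adjoint, $b(u)^2=-|u|^2$, and $g\,b(u)g^{-1}=b(g\cdot u)$ for $g\in\Pin^-(n)$.

\sub{b). Real spinors in dimension $8l$}

One has $c(\R^r)=\End(F)$ for a real Euclidean space $F=F_+\oplus F_-$ of dimension $2^{4l}$. Vectors act by skew-symmetric odd maps $c(v)$, and the volume element $\tau$ acts as $\pm1$ on $F_\pm$. For $z=(v,t)\in\R^r\oplus\R$ put
\begin{equation}\label{1.2}
\rho(z)=c(v)\tau+t\tau .
\end{equation}
Then $\rho(z)$ is symmetric, $\rho(z)^2=|z|^2$, and $\rho$ is $\Spin(r)$-equivariant. In particular $\rho(z)$ and $\rho(w)$ anticommute when $w\perp z$.

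\sub{c). A product formula}

\begin{lemma}\label{t1.1}
There is an isomorphism $\Delta_{n+r}\cong\Delta_n\otimes_\R F$ of quaternionic $\Pin^-(n)\times\Spin(r)$ modules under which
\begin{equation}\label{1.3}
b(u+v)=b(u)\otimes\tau+1\otimes c(v),\qquad u\in\R^n,\ v\in\R^r.
\end{equation}
\end{lemma}

\begin{proof}
Let $e_0$, $u$, $v$ act on $\Delta_n\otimes F$ by
\[
c(e_0)\otimes\tau,\qquad c(u)\otimes1,\qquad c(e_0)\otimes c(v)\tau .
\]
These maps are skew-adjoint and satisfy the Clifford relations. A product $vv'$ acts as $1\otimes c(v)c(v')$. Hence $\Pin^-(n)$ and $\Spin(r)$ act on their own factors, and the volume element acts as $(1\otimes\tau)^2=1$. By dimension, the module is $\Delta_{n+r}$. Now \eqref{1.1} gives \eqref{1.3}.
\end{proof}

\section{Twisted Dirac operators and the analytic index}

The operators are introduced in a). In b) we prove the one fact about $\eta$ invariants on which everything rests, and in c) we use it to define the analytic index.

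\sub{a). Twisted Dirac operators}

Tangent and cotangent vectors are identified by the metric. The symbol $\sigma$ of a first order differential operator $D$ is normalized by $\sigma(d\varphi)=[D,\varphi]$. An operator on a quaternionic bundle over a closed manifold is called \emph{admissible} if it is an $\HH$-linear, formally self-adjoint, elliptic differential operator of first order.

For admissible $A$, the sum $\eta(A,s)=\sum\operatorname{sgn}(\lambda)|\lambda|^{-s}$ over the nonzero eigenvalues continues meromorphically and is regular at $s=0$ (see \cite{APS,G2}). Put
\[
\be(A)=\tfrac12\bigl(\dim\ker A+\eta(A,0)\bigr).
\]
From now on $\equiv$ means congruence modulo $2\Z$. Since $\dim\ker A$ is even,
\begin{equation}\label{2.1}
\be(-A)\equiv-\be(A).
\end{equation}

Let $B$ be a closed Riemannian pin$^-$ manifold of dimension $n$. Let $S(B)$ be the bundle associated with $\Delta_n$; by Section 1a) it carries an action $b$ of $TB$. For a real Euclidean bundle $E$ with a Euclidean connection, the \emph{twisted Dirac operator} is
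\[
\tD_{B,E}=\sum_{a=1}^n b(e_a)\nabla_{e_a}\quad\text{on } C^\infty(B,S(B)\otimes E),
\]
where $e_1,\dots,e_n$ now denotes a local orthonormal frame. It is admissible with symbol $b$. This is the operator of \cite[Definition 2.6]{Z1}, with $e_0$ the outward normal $\partial/\partial t$ of $(-1,0]\times B$.

\sub{b). Reduced $\eta$ invariants of boundaries}

\begin{prop}\label{t2.1}
Let $W$ be a compact Riemannian manifold of odd dimension, with outward unit normal $\nu$. Let $\mathcal S$ be a quaternionic bundle over $W$, and let $\sigma:TW\to\End_\HH(\mathcal S)$ be a bundle map with $\sigma(w)^*\sigma(w)=|w|^2$. If $A$ is an admissible operator on $\mathcal S|_{\partial W}$ with symbol
\begin{equation}\label{2.2}
w\longmapsto-\sigma(\nu)^{-1}\sigma(w),\qquad w\in T\partial W,
\end{equation}
then $\be(A)\equiv0$.
\end{prop}

We call \eqref{2.2} the \emph{boundary symbol} of $\sigma$. It is skew-adjoint and elliptic, so admissible operators with this symbol exist.

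\begin{proof}
Choose a collar $(-\varepsilon,0]\times\partial W$ with $\partial_t=\nu$ on the boundary, and identify $\mathcal S$ there with the pull-back of $\mathcal S|_{\partial W}$. The operator $D_0=\sigma(\nu)(\partial_t-A)$ on the collar has symbol $\sigma$ along $\partial W$. Let $D_1$ be any $\HH$-linear first order operator on $W$ with symbol $\sigma$. If $\varphi$ is a cut-off function equal to $1$ near $\partial W$ and supported close enough to it, then $D=\varphi D_0+(1-\varphi)D_1$ is elliptic.

Use a volume density which is a product near $\partial W$. The theorem of Atiyah, Patodi and Singer \cite[Theorem 3.10]{APS} applies to any first order elliptic differential operator having the form $D_0$ near the boundary. It says that, with the condition that boundary values have no component in the nonnegative eigenspaces of $A$, the index of $D$ is
\[
\ind D=\int_W\alpha_0-\be(A).
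\]
Here $\alpha_0$ is the constant term, as $t\to0$, of the difference of the pointwise traces of $e^{-tD^*D}$ and $e^{-tDD^*}$, formed on the double of $W$. These expansions contain only the powers $t^{p-\dim W/2}$ with $p\in\Z$ \cite[Lemma 1.7.4]{G2}. As $\dim W$ is odd, $\alpha_0=0$. Finally $\mathbf j$ commutes with $D$ and preserves the boundary condition. So the kernel and cokernel have even dimension, and $\ind D$ is even.
\end{proof}

\sub{c). The analytic index}

\begin{cor}\label{t2.2}
Modulo $2$, the number $\be(A)$ is the same for all admissible operators $A$ on $S(B)\otimes E$ with symbol $b$, and for all metrics on $B$ and $E$.
\end{cor}

\begin{proof}
Let $A_0$, $A_1$ be two such operators. Join the corresponding metrics by a path, and let $b_t$ be the resulting path of symbols. On $B\times[0,1]$ take $\sigma(u+s\partial_t)=s-b_t(u)$. Its boundary symbol is $b_1$ at $t=1$ and $-b_0$ at $t=0$. Proposition \ref{t2.1} and \eqref{2.1} give $\be(A_1)-\be(A_0)\equiv0$.
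\end{proof}

\begin{defn}
The \emph{analytic index} is the homomorphism $\ind^a:KO(B)\to\R/2\Z$ given by $\ind^a(E)=\be(\tD_{B,E})$.
\end{defn}

\section{The topological index}

This section recalls the construction of \cite[Section 3]{Z1}: direct images in a), projective space in b), and the index in c).

\sub{a). Direct images}

Let $i:Y\hookrightarrow X$ be an embedding of closed pin$^-$ manifolds of dimensions $n$ and $n+r$, whose normal bundle $\pi:N\to Y$ is oriented. Since $w_2=w_1^2$ on pin$^-$ manifolds, $w_2(N)=0$. Through the homomorphism $\Pin^-(n)\times\Spin(r)\to\Pin^-(n+r)$, a spin structure on $N$ and the pin$^-$ structure of $Y$ give a pin$^-$ structure on $TX|_Y=TY\oplus N$. Spin structures on $N$ and pin$^-$ structures on $TX|_Y$ are both torsors over $H^1(Y,\Z/2)$, so exactly one spin structure $Q\to Y$ gives that of $X$. Put $F_\pm(N)=Q\times_{\Spin(r)}F_\pm$.

Identify a closed tubular neighborhood $U$ of $Y$ with $\{v\in N:|v|\le2\}$. Given a real bundle $E$ over $Y$, choose $G$ such that $F_-(N)\otimes E\oplus G$ is trivial. Over $U$ set
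\[
\xi_\pm=\pi^*\bigl(F_\pm(N)\otimes E\oplus G\bigr),\qquad \phi=c(v)\oplus1:\xi_+\to\xi_- .
\]
The map $\phi$ is invertible off $Y$. Extend $\xi_-$ trivially to $X$, and extend $\xi_+$ by gluing it to $\xi_-|_{X\setminus Y}$ through $\phi$. The \emph{direct image} of $E$ is
\[
i_!E=\xi_+-\xi_-\in KO(X).
\]
It is the extension by zero of the product of $E$ with the Thom class of \cite{ABS}. (The duals of $F_\pm(N)$ are used in \cite{Z1}. The metric identifies the two constructions up to the sign of $c(v)$, which does not change the class.)

Extend the metrics of $\xi_\pm|_U$ to $X$. Let $\tau^\xi$ be the grading of $\xi=\xi_+\oplus\xi_-$, and let $V=\phi+\phi^*$. Then $V$ is symmetric, anticommutes with $\tau^\xi$, and is invertible off $Y$. Over $U$ we have $\xi=\pi^*(F(N)\otimes E)\oplus\pi^*(G\oplus G)$ and
\begin{equation}\label{3.1}
V+t\tau^\xi=\rho(v,t)\oplus\begin{pmatrix}t&1\\1&-t\end{pmatrix},\qquad t\in\R.
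\end{equation}

\sub{b). Real projective space}

Taking the outward normal $x$ of $S^n\subset\R^{n+1}$ as $e_0$, we have $\R\oplus TS^n=S^n\times\R^{n+1}$, with its trivial pin$^-$ structure. Lift the antipodal map by left multiplication by $e_0e_1\cdots e_n$. The quotient is the pin$^-$ structure on $\RP^n$ chosen in \cite{Z1}.

Let $\gamma$ be the tautological line bundle, which is also the orientation bundle of $\RP^n$. The element $e_0e_1\cdots e_n$ acts on $\Delta_n$ as $1$. So the sections of $S(\RP^n)$ are the even functions $S^n\to\Delta_n$, those of $S(\RP^n)\otimes\gamma$ are the odd ones, and
\begin{equation}\label{3.2}
b(w)=c(x)c(w),\qquad w\in T_xS^n .
\end{equation}

By Adams \cite[Theorem 7.4]{Ad}, $\widetilde{KO}(\RP^n)$ is cyclic of order $2^{4k+2}$, with generator $1-\gamma$. Thus $1$ and $\gamma$ generate $KO(\RP^n)$, and there is a homomorphism $q:KO(\RP^n)\to\R/2\Z$ with
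\begin{equation}\label{3.3}
q(1)=2^{-4k-2},\qquad q(\gamma)=-2^{-4k-2}.
\end{equation}

\sub{c). Definition of the topological index}

Let $B$ be a closed pin$^-$ manifold of dimension $n$. Choose a smooth map $f:B\to\RP^n$ for which $f^*\gamma$ is the orientation bundle of $B$, and an embedding $g:B\to\R^{8m}\subset S^{8m}=\R^{8m}\cup\{\infty\}$. Give $X=\RP^n\times S^{8m}$ the product pin$^-$ structure. There are two embeddings
\[
h=(f,g):B\hookrightarrow X,\qquad i_0:\RP^n=\RP^n\times\{0\}\hookrightarrow X .
\]
The normal bundle of $i_0$ is trivial. That of $h$ is orientable by the choice of $f$, and we fix an orientation of it.

By Bott periodicity, $(i_0)_!$ maps $KO(\RP^n)$ isomorphically onto the kernel of the restriction $KO(X)\to KO(\RP^n\times\{\infty\})$. This kernel is how the target of the Bott isomorphism in \cite[Section 3c)]{Z1} is to be read. It contains $h_!E$ for every real bundle $E$ over $B$, because $h(B)$ misses $\RP^n\times\{\infty\}$.

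\begin{defn}
The \emph{topological index} of $E$ is $\ind^t(E)=q(\alpha)$, where $\alpha\in KO(\RP^n)$ is the unique class with $(i_0)_!\alpha=h_!E$.
\end{defn}

We do not assume that this is independent of the choices; that will follow from Theorem \ref{t4.3}.

\section{The mod 2 index theorem}

In a) we state the Riemann-Roch formula. In b) we treat projective space and deduce the theorem.

\sub{a). Compatibility with direct images}

\begin{thm}\label{t4.1}
For $i:Y\hookrightarrow X$ as in Section 3a) and any real vector bundle $E$ over $Y$,
\[
\ind^a(i_!E)=\ind^a(E).
\]
\end{thm}

The proof occupies Section 5.

\sub{b). Equality of the two indices}

\begin{lemma}\label{t4.2}
On $KO(\RP^n)$ one has $\ind^a=q$.
\end{lemma}

\begin{proof}
We find the spectrum by the polynomial method of Clifford analysis (cf.\ \cite{DSS}). On functions $\R^{n+1}\to\Delta_n$, put $\mathcal D=\sum c(e_a)\partial_a$, $R=\sum x_a\partial_a$ and
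\[
A=\frac n2+R+c(x)\mathcal D=\frac n2+\sum_{a<a'}c(e_a)c(e_{a'})(x_a\partial_{a'}-x_{a'}\partial_a).
\]
The second expression shows that $A$ restricts to a formally self-adjoint operator on $S^n$ which preserves parity. The first shows that its symbol is \eqref{3.2}. By Corollary \ref{t2.2}, we may compute $\ind^a(1)$ and $\ind^a(\gamma)$ with the restrictions $A_{\rm ev}$ and $A_{\rm odd}$ of $A$ to even and odd functions. The identity $\mathcal Dc(x)+c(x)\mathcal D=-(n+1)-2R$ gives
\begin{equation}\label{4.1}
A\,c(x)=-c(x)A .
\end{equation}

Let $\mathcal P_d$ be the space of homogeneous $\Delta_n$-valued polynomials of degree $d$, with $\mathcal P_{-1}=0$. Put $m_d=\dim\mathcal P_d-\dim\mathcal P_{d-1}$, so that $\sum m_dy^d=2^{4k+1}(1-y)^{-n}$. By \eqref{4.1}, $A$ preserves $c(x)\mathcal P_{d-1}\subset\mathcal P_d$ and is conjugate there to $-A|_{\mathcal P_{d-1}}$. On the quotient $\mathcal P_d/c(x)\mathcal P_{d-1}$ it acts as $n/2+d$. By induction, its eigenvalues on $\mathcal P_d$ are $(-1)^{d-p}(n/2+p)$, $0\le p\le d$, with multiplicities $m_p$.

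On $S^n$ the spaces $\mathcal P_0\subset\mathcal P_2\subset\cdots$ have dense union in the even functions. So the eigenvalues of $A_{\rm ev}$ are $(-1)^p(n/2+p)$, $p\ge0$, with multiplicities $m_p$. For large $\operatorname{Re}s$,
\[
\eta(A_{\rm ev},s)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\sum_{p\ge0}(-1)^pm_pe^{-t(n/2+p)}\,dt
=\frac{2^{4k+1}}{\Gamma(s)}\int_0^\infty\frac{t^{s-1}\,dt}{(2\cosh(t/2))^n}.
\]
The value at $s=0$ is $2^{4k+1}2^{-n}$, and there is no kernel. Hence $\be(A_{\rm ev})=2^{-4k-2}$. By \eqref{4.1}, $A_{\rm odd}$ is conjugate to $-A_{\rm ev}$, so $\be(A_{\rm odd})=-2^{-4k-2}$. These are the values \eqref{3.3}.
\end{proof}

\begin{thm}[Zhang]\label{t4.3}
Let $B$ be a closed pin$^-$ manifold of dimension $8k+2$. For every real vector bundle $E$ over $B$,
\[
\ind^a(E)=\ind^t(E)\quad\text{in }\R/2\Z .
\]
\end{thm}

\begin{proof}
Write $h_!E=(i_0)_!\alpha$. Theorem \ref{t4.1}, applied to $h$ and to $i_0$, and Lemma \ref{t4.2} give
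\[
\ind^a(E)=\ind^a(h_!E)=\ind^a\bigl((i_0)_!\alpha\bigr)=\ind^a(\alpha)=q(\alpha).\qedhere
\]
\end{proof}

\begin{cor}
The topological index does not depend on the choices made in Section 3c), and $\be(\tD_{B,E})\in2^{-4k-2}\Z$.
\end{cor}

\section{Proof of the Riemann-Roch formula}

We keep the notation of Section 3a). In a) we construct an operator on the sphere $S^r$. In b) we use it to move $\be(\tD_{Y,E})$ to a sphere bundle over $Y$. The bordism in c) then moves it to $X$.

\sub{a). An operator on the sphere}

For $z\in S^r\subset\R^r\oplus\R$, let $L_z=\ker(\rho(z)-1)\subset F$. These spaces form a $\Spin(r)$-equivariant bundle $L$ over $S^r$. Let $\epsilon$ be the symmetric involution $\rho(z)\otimes1$ of $F\otimes L$.

\begin{lemma}\label{t5.1}
There is a $\Spin(r)$-equivariant, formally self-adjoint first order differential operator $K$ on $C^\infty(S^r,F\otimes L)$ such that
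\begin{itemize}
\item[i)] its symbol at $w\in T_zS^r$ is $\rho(w)\rho(z)\otimes1$, and $K\epsilon=-\epsilon K$;
\item[ii)] its kernel is spanned by one $\Spin(r)$-invariant section $\theta$, and $\epsilon\theta=\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
For $w\perp z$ we have $(\rho(w)\rho(z))^2=-|w|^2$. So $w\mapsto\rho(w)\rho(z)$ extends to a homomorphism $c(T_zS^r)\to\End(F)$. This is an isomorphism, since the source is simple and the dimensions agree. The involution $\rho(z)$ anticommutes with every $\rho(w)\rho(z)$. It is therefore the image of the volume element $\omega$, for a suitable orientation of $S^r$. We obtain equivariant identifications, isometric up to a constant factor,
\[
S^r\times(F\otimes F)=S^r\times\End(F)\cong c(TS^r)\cong\Lambda(T^*S^r).
\]
They turn $\rho(z)\otimes1$ and $1\otimes\rho(z)$ into left and right multiplication by $\omega$. In particular $F\otimes L=\{\beta:\beta\omega=\beta\}$.

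On $c(TS^r)$ the operator $d+d^*$ is $\sum w_a\nabla_{w_a}$, where an orthonormal frame $w_a$ acts by left multiplication \cite[II.5.12]{LM}. As $\omega$ is parallel and $r$ is even, $d+d^*$ commutes with right multiplication by $\omega$ and anticommutes with left multiplication by $\omega$. Its restriction $K$ to $F\otimes L$ thus satisfies i). The harmonic forms on $S^r$ are spanned by $1$ and $\omega$, so ii) holds with $\theta=1+\omega$.
\end{proof}

\sub{b). The reduced $\eta$ invariant of the sphere bundle}

Let $\pi:Z=Q\times_{\Spin(r)}S^r\to Y$ be the unit sphere bundle of $N\oplus\R$, and let $\mathcal L=Q\times_{\Spin(r)}L$, a bundle over $Z$. Fix a metric on $Y$ and a connection on $Q$. Tangent vectors to $N$, $N\oplus\R$ and $Z$ then split into horizontal and vertical parts. We give these manifolds the metrics for which the two parts are orthogonal and have their given lengths.

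\begin{prop}\label{t5.2}
There is an admissible operator $A_Z$ on $\pi^*(S(Y)\otimes F(N)\otimes E)\otimes\mathcal L$ with
\[
\be(A_Z)=\be(\tD_{Y,E})
\]
whose symbol at $z\in Z$, for $u$ horizontal and $w$ vertical, is
\begin{equation}\label{5.1}
u+w\longmapsto b(u)\otimes\rho(z)+1\otimes\rho(w)\rho(z),
\end{equation}
acting as the identity on $E$ and $\mathcal L$.
\end{prop}

\begin{proof}
Sections of this bundle over $Z$ are sections over $Y$ of $S(Y)\otimes E\otimes\mathcal H$, where
\[
\mathcal H=Q\times_{\Spin(r)}C^\infty(S^r,F\otimes L).
\]
The connection on $Q$ induces a connection on $\mathcal H$, which preserves the fiberwise $L^2$ product. By equivariance, $K$ and $\epsilon$ define parallel operators on $\mathcal H$, and $\theta$ defines a parallel section.

Let $D^H=\sum b(e_a)\nabla_{e_a}$ be the twisted Dirac operator of $Y$ with coefficients in $E\otimes\mathcal H$. Viewed on $Z$, it is a formally self-adjoint first order differential operator with symbol $u+w\mapsto b(u)$. It commutes with $K$ and $\epsilon$. Set
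\[
A_Z=\epsilon D^H+K .
\]
Its symbol is \eqref{5.1}, whose square is $-|u|^2-|w|^2$. So $A_Z$ is admissible. From $K\epsilon=-\epsilon K$ we get
\begin{equation}\label{5.2}
A_Z^2=(D^H)^2+K^2,\qquad (\epsilon K)A_Z=-A_Z(\epsilon K).
\end{equation}

By Lemma \ref{t5.1} ii), the smooth sections killed by $K$ are the $\psi\otimes\theta$ with $\psi\in C^\infty(Y,S(Y)\otimes E)$, and
\begin{equation}\label{5.3}
A_Z(\psi\otimes\theta)=(\tD_{Y,E}\psi)\otimes\theta .
\end{equation}
Let $\mathcal E_\lambda$ be the $\lambda$-eigenspace of $A_Z$. It is finite dimensional and consists of smooth sections. The first identity in \eqref{5.2} gives $\mathcal E_0\subset\ker K$. By the second, the skew-adjoint operator $\epsilon K$ maps $\mathcal E_\lambda$ to $\mathcal E_{-\lambda}$ and $\mathcal E_{-\lambda}$ to $\mathcal E_\lambda$. These two maps are adjoint up to sign, so they have the same rank. Hence
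\[
\dim\mathcal E_\lambda-\dim\mathcal E_{-\lambda}
=\dim(\mathcal E_\lambda\cap\ker K)-\dim(\mathcal E_{-\lambda}\cap\ker K).
\]
In view of \eqref{5.3}, $A_Z$ and $\tD_{Y,E}$ have isomorphic kernels and the same $\eta$ function.
\end{proof}

\sub{c). Proof of Theorem \ref{t4.1}}

By Corollary \ref{t2.2} we may give $X$ a metric which on $U\subset N$ is the one chosen in b). Then $TX|_U=\pi^*(TY\oplus N)$ isometrically, and also as a pin$^-$ bundle, since $U$ deformation retracts onto $Y$. By Lemma \ref{t1.1},
\[
S(X)|_U=\pi^*\bigl(S(Y)\otimes F(N)\bigr),
\]
with $b$ given by \eqref{1.3}.

Let $C\subset U\times[-2,2]$ be the closed unit ball bundle of $N\oplus\R$, so that $\partial C=Z$. Put
\[
W=(X\times[-2,2])\setminus\operatorname{int}C,\qquad
\partial W=(X\times\{2\})\sqcup(X\times\{-2\})\sqcup Z .
\]

\emph{The vector bundle.} Since $(V+t\tau^\xi)^2=V^2+t^2$, the symmetric endomorphism $V+t\tau^\xi$ is invertible on $W$. The sum of its positive eigenspaces is therefore a smooth real vector bundle $\Xi$ over $W$. At $t=\pm2$, shrinking $V$ linearly to $0$ preserves invertibility, so $\Xi|_{X\times\{\pm2\}}\cong\xi_\pm$. By \eqref{3.1},
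\[
\Xi|_Z=(\pi^*E\otimes\mathcal L)\oplus G'|_Z ,
\]
where $G'$ is the positive eigenbundle of the second summand in \eqref{3.1}. That summand is invertible everywhere, so $G'$ is defined over all of $C$.

\emph{The symbol.} On the pull-back of $S(X)$ to $X\times[-2,2]$, put
\[
\sigma(a+s\partial_t)=s-b(a),\qquad a\in TX .
\]
This satisfies the hypothesis of Proposition \ref{t2.1}. Its boundary symbol on $X\times\{\pm2\}$ is $\pm b$. Over $C$, for $u$ horizontal and $w=(v,s)$ vertical, \eqref{1.2} and \eqref{1.3} give
\[
\sigma(u+w)=(1\otimes\tau)\bigl(1\otimes\rho(w)-b(u)\otimes1\bigr).
\]
The outward normal of $C$ at $z\in Z$ is the vertical vector $z$. For $w\perp z$ we find
\[
-\sigma(z)^{-1}\sigma(u+w)=b(u)\otimes\rho(z)+1\otimes\rho(w)\rho(z).
\]
So the boundary symbol of $\sigma$ on $Z$ is \eqref{5.1} when $Z$ is seen from $C$. It is the negative of \eqref{5.1} when $Z$ is seen from $W$.

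\emph{Conclusion.} Let $A'$ be any admissible operator on $(S(X)\otimes G')|_Z$ with symbol \eqref{5.1}. Proposition \ref{t2.1}, applied to $S(X)\otimes G'$ over $C$, gives $\be(A')\equiv0$. Now apply it to $S(X)\otimes\Xi$ over $W$, with the operators $\tD_{X,\xi_+}$, $-\tD_{X,\xi_-}$ and $-(A_Z\oplus A')$ on the three parts of the boundary. With \eqref{2.1} and Proposition \ref{t5.2}, we obtain
\[
\be(\tD_{X,\xi_+})-\be(\tD_{X,\xi_-})\equiv\be(A_Z)+\be(A')\equiv\be(\tD_{Y,E}).
\]
This proves Theorem \ref{t4.1}, and with it Theorem \ref{t4.3}. \qed

\end{document}
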